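\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{fact}[proposition]{Fact}
\newtheorem{problem}[proposition]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\begin{document}

\title{Total renormalizations near the identity\\ are given by a single formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
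Let $1\le r\le\infty$ and let $M$ be a compact manifold of positive dimension.
Berger, Gourmelon and Helfter proved that each $C^r$-diffeomorphism of
$\R/\Z\times M$ which is isotopic to the identity away from the boundary is the
rescaled first return map, to a domain meeting all orbits, of a map arbitrarily
$C^r$-close to the identity. We give a short, self-contained proof of this
theorem and of its version with parameters. The close to identity map is the
time-one map of an explicit periodic vector field, obtained from an isotopy by
exchanging time and angle. The proof uses no group structure on return maps and
no generation of Lie algebras, and it treats all regularities at once.
\end{abstract}

\tableofcontents

\section*{Introduction}

\subsection{Statements of the main theorems}

Let $V$ be a compact manifold, possibly with boundary or corners, and let
$1\le r\le\infty$.

\begin{definition}[Total renormalization]
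Let $g,G\in\Diff^r(V)$. Suppose that $\Delta\subsetneq V$ is a submanifold with
corners whose forward iterates by $g$ cover $V$, and on which the first return
time $\tau$ is bounded. If $G=H\circ g^\tau\circ H^{-1}$ for a bijective local
$C^r$-diffeomorphism $H\colon\Delta\to V$, then $G$ is called a
\emph{total renormalization} of $g$.
\end{definition}

This notion, due to Berger, Gourmelon and Helfter \cite{BGH}, gives a global
meaning to a question raised by the work of Ruelle and Takens on turbulence
\cite{RT}.

\begin{problem}
What can the return maps of a small perturbation of the identity look like?
\end{problem}

The method of \cite{RT} splits a given map into many small factors and places
rescaled copies of them along an orbit. It works up to a regularity limited by
the dimension; see Fayad and Saprykina \cite{FS} for a conservative refinement.
Newhouse, Ruelle and Takens \cite{NRT} reached every regularity at the cost of
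one extra dimension. Turaev \cite{Tu} reached every regularity with no extra
dimension, for a dense set of orientation preserving embeddings of the ball.
Exact realization was achieved in \cite{BGH}, by means of the following maps.

Put $\T=\R/\Z$ and $V=\T\times M$, where $M$ is a compact manifold of dimension
$d\ge1$. For $\alpha\in\R$ and $0<\sigma<1$, set:
\[
R_\alpha(\theta,y)=(\theta+\alpha,y),\qquad
\Delta_\sigma=[0,\sigma)\times M,\qquad
H_\sigma\colon(\theta,y)\in\Delta_\sigma\mapsto(\theta/\sigma,y)\in V .
\]

\begin{definition}[Plugin, {\cite[\S1.1]{BGH}}]
A \emph{plugin of step $\sigma$} is a map $g\in\Diff^r(V)$ such that $g=R_\sigma$
on $\Delta_\sigma$, the first return time $\tau$ to $\Delta_\sigma$ is bounded,
and the forward iterates of $\Delta_\sigma$ cover $V$. Its \emph{output} is
$H_\sigma\circ g^\tau\circ H_\sigma^{-1}$.
\end{definition}

Let $\Diff^r_c(V)$ be the set of maps joined to $\id$ by a continuous path in
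$\Diff^r(V)$ whose elements are all supported in one compact subset of
$V\setminus\partial V$. We give a new proof of the main theorem of \cite{BGH}.

\begin{theo}[Main]\label{main}
Let $1\le r\le\infty$, let $G\in\Diff^r_c(\T\times M)$, and let $\cN$ be a
neighborhood of $\id$ in $\Diff^r(\T\times M)$. For every sufficiently small
$\sigma>0$, some $g\in\cN$ is a plugin of step $\sigma$ with output $G$. In
particular, $G$ is a total renormalization of $g$.
\end{theo}

In \cite{BGH} the step is required to be a power of $1/2$, which
Theorem~\ref{main} allows.\footnote{Two statements in the introduction of
\cite{BGH} are printed with $r\ge0$. They are derived there from the main
theorem and its parametric version, which assume $r\ge1$. We do not consider
homeomorphisms.}
We also recover the parametric theorem of \cite{BGH}. Given a compact manifold
$\cP$, call a diffeomorphism of $V\times\cP$ \emph{fibered} if it has the form
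$(z,p)\mapsto(f_p(z),p)$.

\begin{theo}\label{mainP}
Let $(z,p)\mapsto(G_p(z),p)$ be joined to $\id$ by a path of fibered
$C^r$-diffeomorphisms, supported in a compact subset of the interior of
$V\times\cP$. Let $\cN$ be a neighborhood of $\id$ in $\Diff^r(V\times\cP)$. For
every sufficiently small $\sigma>0$, there is a fibered map
$(z,p)\mapsto(g_p(z),p)$ in $\cN$ such that each $g_p$ is a plugin of step
$\sigma$ with output $G_p$.
\end{theo}

The results of \cite{BGH} on the ball, on smooth ergodic measures and on
universal maps are deduced from Theorem~\ref{main} in \cite[\S1.2]{BGH}. We do
not repeat those deductions.

\subsection{Relation to the original proof}

The only earlier proof we know of is that of \cite{BGH}; see
\cite[\S1.3]{MT} for a recent account of the subject. That proof studies the set
of maps which, together with their inverses, are outputs of arbitrarily small
plugins. A cut and paste product of plugins shows that this set is a group. Two
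constructions show that it contains two particular subgroups. A third one,
combined with a fragmentation, shows that it is closed. The vector fields whose
flows lie in it then form a closed Lie algebra, which is identified using a
decomposition of vector fields into brackets, Fourier series, and one further
bracket. Finite regularity is deduced afterwards.

Two things shorten the argument here.
\begin{itemize}
\item Formula \eqref{formula} turns an arbitrary isotopy into a plugin whose
output is known exactly. It replaces the three constructions and the product. We
build just one plugin, and so we need neither the group, nor its closedness, nor
the smoothness of general outputs, nor a separate argument for finite $r$.
\item The fields which can be contracted by a rotation invariant flow already
have a dense \emph{linear} span, by convolution with one explicit bump function
(Lemma~\ref{span}). This replaces the Lie algebra argument.
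\end{itemize}

Several ideas are taken from \cite{BGH}: the use of the relation $[Z,W]=W$ to
shrink a flow by conjugacy (\S3.2 there), the transfer of this relation from the
affine line to an interval by a fast growing change of variable (\S3.3), and the
correction of a small error in a region where the step has been enlarged
(\S2.3). Amplifying a tiny perturbation by hyperbolicity is also central in
\cite{Tu}. When the isotopy commutes with the rotations, formula \eqref{formula}
includes the suspension of \cite{NRT}, used in \cite[\S2.2]{BGH}, and the time
change of \cite[\S1.3.3]{BGH}. No result of these papers is used below.

\subsection{Sketch of proof}

\paragraph{Exchanging time and angle.}
Let a point go slowly around $\T\times M$ under a vector field which is
$1$-periodic in time. Its \emph{phase} $x\in\T$ is its advance on a reference
clock, modulo $1$. In Section~\ref{sec:plugin} we choose the field so that the
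pair (phase, position in $M$), as a function of the angle $\theta$, follows any
prescribed isotopy. The time-one map is then a plugin, and its output is the end
of the isotopy, up to a rotation.

\paragraph{Making the field small.}
Where the reference speed is $\rho$, a piece of isotopy generated by $Y$ costs
about $\rho^{1-k}\|Y\|_{C^k}$ in $C^k$-norm, but only $\rho\|Y\|_{C^k}$ if $Y$
does not depend on $x$. Suppose that $[Z,W]=W$ with $Z$ independent of $x$. Then
the time-one map of $W$ is obtained by following $sZ$, $e^{-s}W$ and $-sZ$. For
$s=\rho^{-1/2}$, all three costs tend to $0$ with $\rho$. In
Section~\ref{sec:small} we write $G=P\circ u$, where $P$ is a product of such
time-one maps and $u$ is close to $\id$. We realize $u$ at a speed $\delta$ fixed
in advance, and $P$ at a much smaller speed $\sigma$.

\paragraph{Density.}
In Section~\ref{sec:dense} we show that $P$ can be taken arbitrarily close to
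$G$. Two classical facts on flows are proved in the appendix.

\paragraph{Parametric counterparts.}
For Theorem~\ref{mainP} we run the same proof with $M\times\cP$ in place of $M$,
using only \emph{fibered} vector fields, that is, fields with zero
$\cP$-component. Each section ends with the corresponding check.

\section{Plugins defined by a vector field}\label{sec:plugin}

We write $(\theta,y)$ for the points on which the plugin acts, and $(x,y)$ for
those on which the output acts. Metrics and $C^k$-norms are taken with respect to
the product structure of $V$. All our vector fields are tangent to the circles
$\T\times\{y\}$ near $\partial V$, so their trajectories are defined for all
time. Recall that the time-one map of a time-dependent $C^r$ field $X$ is a
$C^r$-diffeomorphism. For finite $k$ with $1\le k\le r$, it depends continuously
on $X$, for the $C^k$-topology and the norm $\sup_t\|X_t\|_{C^k}$.

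Let $0<\sigma<1/3$ and let $v\colon[0,1]\to(0,\infty)$ be smooth. Let
$\xi_\theta=(A_\theta,B_\theta)$ be a time-dependent vector field on
$\T\times M$, whose time is denoted by $\theta\in[0,1]$, and which is $C^r$ in
$(\theta,x,y)$. Assume that:
\begin{itemize}
\item[(a)] $v(\theta)=\sigma$ and $\xi_\theta=0$ for
$\theta\in[0,2\sigma]\cup[1-\sigma,1]$;
\item[(b)] $v(\theta)\,|A_\theta|<1$ everywhere.
\end{itemize}
Put $\ell(\theta)=\int_0^\theta 1/v$. For $t\in\R$ and
$(\theta,y)\in[0,1]\times M$, define:
\begin{equation}\label{formula}
X_t(\theta,y)=\frac{v(\theta)}{1-v(\theta)\,A_\theta(\ell(\theta)-t,\,y)}
\,\Bigl(1,\ B_\theta(\ell(\theta)-t,\,y)\Bigr).
\end{equation}

\begin{proposition}\label{plugin}
The time-one map $g$ of $X$ is a plugin of step $\sigma$. Its output is
$R_{-\ell(1)}\circ F$, where $F$ is the time-one map of $\xi$.
\end{proposition}

\begin{proof}
By (a), we have $X_t=(\sigma,0)$ for $\theta\in[-\sigma,2\sigma]$ modulo $1$.
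Hence $X$ is a $C^r$ field on $V$, and $g=R_\sigma$ on $\Delta_\sigma$. Since $X$
is $1$-periodic in $t$, the $g$-orbit of a point consists of the positions of its
trajectory at integer times. By (b) and compactness, $\theta$ increases at a
speed bounded away from $0$, so each lap around $\T$ takes a bounded time. In
each lap the trajectory lies in $\Delta_\sigma$ during a time interval of the
form $[t_0,t_0+1)$, which contains exactly one integer. So every orbit meets
$\Delta_\sigma$ once per lap, in the future and in the past, and $g$ is a plugin.

Let $x_0\in[0,1)$ and $y_0\in M$. The trajectory which is at $(\sigma x_0,y_0)$
at time $0$ was at $(0,y_0)$ at time $-x_0$. Parametrize the lap starting there
by $\theta\in[0,1]$, and put $x(\theta)=\ell(\theta)-t(\theta)$. By
\eqref{formula}:
\[
\frac{dt}{d\theta}=\frac1{v(\theta)}-A_\theta(x,y),\qquad
\frac{dy}{d\theta}=B_\theta(x,y),\qquad\text{and so}\qquad
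\frac{d}{d\theta}(x,y)=\xi_\theta(x,y).
\]
The initial value of $(x,y)$ is $(x_0,y_0)$. Thus the lap ends at a time $t_1$
and at a point $(0,y_1)$ such that $(\ell(1)-t_1,y_1)=F(x_0,y_0)$ in $V$. The
first return time is the integer $\tau\in[t_1,t_1+1)$, and the return point is
$(\sigma(\tau-t_1),y_1)$. Its image by $H_\sigma$ is
$(-t_1\bmod1,\,y_1)=R_{-\ell(1)}\circ F(x_0,y_0)$.
\end{proof}

\paragraph{Parametric counterpart.}
If $\xi$ is fibered, then so are $X$ and $g$. Each $g_p$ is then the plugin given
by the restriction of $\xi$ to $V\times\{p\}$.

\section{Construction of close to identity plugins}\label{sec:small}

From now on we fix $G\in\Diff^r_c(V)$. We also fix an open set $\Omega\subset M$,
whose closure avoids $\partial M$, such that an isotopy from $\id$ to $G$ is
supported in $\T\times\Omega$.

\subsection{Contractible vector fields}

We denote by $\Fl_W^t$ the flow of an autonomous field $W$, and we use the
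convention $[Z,W]=DW(Z)-DZ(W)$.

\begin{definition}
A smooth field $W$ supported in $\T\times\Omega$ is \emph{contractible} if
$[Z,W]=W$ for some smooth field $Z$ which is supported in $\T\times\Omega$ and
does not depend on $x$.
\end{definition}

Constant multiples of a contractible field are contractible. The name comes from
the following identity, also used in \cite[\S3.2]{BGH}.

\begin{fact}\label{conj}
If $[Z,W]=W$, then $\Fl_W^1=\Fl_Z^{-s}\circ\Fl_W^{e^{-s}}\circ\Fl_Z^{s}$ for
every $s\in\R$.
\end{fact}

\begin{proof}
We have $\partial_s(\Fl_Z^s)^*W=(\Fl_Z^s)^*[Z,W]=(\Fl_Z^s)^*W$. Hence
$W=(\Fl_Z^s)^*(e^{-s}W)$, and we take time-one maps.
\end{proof}

The next proposition is proved in Section~\ref{sec:dense}. The lemma after it is
classical, and is proved in Appendix~\ref{app}. In both, $k$ is finite and
$1\le k\le r$.

\begin{proposition}\label{dense}
The map $G$ is a $C^k$-limit of maps of the form
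$P=\Fl^1_{W_m}\circ\dots\circ\Fl^1_{W_1}$, with $W_1,\dots,W_m$ contractible.
\end{proposition}

\begin{lemma}\label{near}
Put $I=[\frac15,\frac25]$. Every $u\in\Diff^r(V)$ which is supported in
$\T\times\Omega$ and sufficiently $C^1$-close to $\id$ is the time-one map of a
$C^r$ field $(\eta_\theta)_{\theta\in[0,1]}$ supported in $I\times\supp u$.
Moreover $\|\eta\|_{C^k([0,1]\times V)}\to0$ as $u\to\id$ in the $C^k$-topology.
\end{lemma}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
Given data $v$ and $\xi$ satisfying (a), put:
\[
\Xi_t(\theta,y)=v(\theta)\,\xi_\theta(\ell(\theta)-t,\,y).
\]
If $\Xi^1$ and $\Xi^2$ are its components along $\T$ and $M$, then
\eqref{formula} reads $X=(v,\Xi^2)/(1-\Xi^1)$. The neighborhood $\cN$ contains
all maps of $\Diff^r(V)$ which are sufficiently $C^k$-close to $\id$, for some
finite $k$ with $1\le k\le r$. So there is $\varepsilon>0$ such that the bounds
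\begin{equation}\label{goal}
\|v\|_{C^k}\le\varepsilon\qquad\text{and}\qquad
\sup_t\|\Xi_t\|_{C^k}\le\varepsilon
\end{equation}
imply both (b) and $g\in\cN$. By Proposition~\ref{plugin}, it suffices to find
data satisfying (a) and \eqref{goal} for which the time-one map of $\xi$ is
$R_{\ell(1)}\circ G$.

We need only one estimate. If $v$ equals a constant $\rho\le1$ on an interval
$J$, then $\ell(\theta)=\theta/\rho+\text{const}$ on $J$. By the chain rule, for
any field $Y$ of class $C^k$ on $J\times V$ and any $t$:
\begin{equation}\label{cost}
\bigl\|\rho\,Y_\theta(\ell(\theta)-t,\,y)\bigr\|_{C^k(J\times M)}\le
\begin{cases}
C\rho^{1-k}\,\|Y\|_{C^k}&\text{in general,}\\
C\rho\,\|Y\|_{C^k}&\text{if $Y$ does not depend on $x$,}
\end{cases}
\end{equation}
where $C$ depends only on $k$ and on the choice of norms. We now choose $\delta$,
$P$ and $\sigma$, in this order.

\smallskip\noindent\emph{Step 1: the speed.}
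Fix a smooth function $\chi\colon[0,1]\to[0,1]$, supported in $(0,\frac12)$ and
equal to $1$ on $I$. Fix $0<\delta<\frac13$ with
$\delta(1+\|\chi\|_{C^k})\le\varepsilon$. For $0<\sigma\le\delta$, put:
\[
v=\sigma+(\delta-\sigma)\chi .
\]
Then $\|v\|_{C^k}\le\varepsilon$. Also $v=\delta$ on $I$, and $v=\sigma$ near $0$
and on $[\frac12,1]$.

\smallskip\noindent\emph{Step 2: the approximation.}
By Proposition~\ref{dense} and Lemma~\ref{near}, we can fix
$P=\Fl^1_{W_m}\circ\dots\circ\Fl^1_{W_1}$, with each $W_i$ contractible, so
$C^k$-close to $G$ that $u=P^{-1}\circ G$ is the time-one map of a $C^r$ field
$\eta$ which vanishes for $\theta\notin I$ and satisfies:
\begin{equation}\label{eta}
C\delta^{1-k}\,\|\eta\|_{C^k}\le\varepsilon .
\end{equation}
Fix fields $Z_i$, independent of $x$, with $[Z_i,W_i]=W_i$. Fix also smooth
functions $\beta_1,\dots,\beta_{3m+1}$ of integral $1$, supported in disjoint
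subintervals of $(\frac12,1)$ arranged from left to right. None of these choices
depends on $\sigma$.

\smallskip\noindent\emph{Step 3: the isotopy.}
Put $s=\sigma^{-1/2}$, and let $\alpha\in[0,1)$ be the fractional part of
$\ell(1)$. Let $Y_1,\dots,Y_{3m+1}$ be the list of autonomous fields:
\[
sZ_1,\ e^{-s}W_1,\ -sZ_1,\quad\dots,\quad
sZ_m,\ e^{-s}W_m,\ -sZ_m,\quad\alpha\,\partial_x ,
\]
and define:
\[
\xi_\theta=\eta_\theta+\sum_{j=1}^{3m+1}\beta_j(\theta)\,Y_j .
\]
The terms act one after the other. So, by Fact~\ref{conj}, the time-one map of
$\xi$ is $R_\alpha\circ P\circ u=R_{\ell(1)}\circ G$. Condition (a) holds for
small $\sigma$, since $\chi$, $\eta$ and the $\beta_j$ vanish on a fixed
neighborhood of $\{0,1\}$.

It remains to bound $\Xi_t$, which vanishes unless $\theta\in I\cup[\frac12,1]$.
Over $I$, its $C^k$-norm is at most $\varepsilon$, by \eqref{cost} with
$\rho=\delta$ and by \eqref{eta}. Over $[\frac12,1]$, we apply \eqref{cost} with
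$\rho=\sigma$ to each term $\beta_jY_j$. Only the fields $e^{-s}W_i$ depend on
$x$, so the $C^k$-norm is, uniformly in $t$:
\[
O\bigl(\sigma s+\sigma^{1-k}e^{-s}\bigr)
=O\bigl(\sqrt\sigma+\sigma^{1-k}e^{-1/\sqrt\sigma}\bigr).
\]
This tends to $0$ with $\sigma$. Hence \eqref{goal} holds for every sufficiently
small $\sigma$.
\end{proof}

\paragraph{Parametric counterpart.}
Apply this proof to the map $(z,p)\mapsto(G_p(z),p)$, with $M\times\cP$ in place
of $M$. As we check at the end of Section~\ref{sec:dense}, the $W_i$ and $Z_i$
can be chosen fibered. Then $u$ is fibered, and so is $\eta$ (see the proof of
Lemma~\ref{near}). Thus $\xi$ is fibered, and Theorem~\ref{mainP} follows.

\section{Density of products of contractible flows}\label{sec:dense}

\subsection{Decomposition of vector fields}

We start with a bump function on the line.

\begin{fact}\label{bump}
There are $w,b\in C^\infty(\R)$ such that $w$ is nonnegative, nonzero and
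compactly supported, and $bw'-b'w=w$.
\end{fact}

\begin{proof}
On $(-1,1)$, put $\psi(z)=z\,e^{1/(1-z^2)}$, $w=1/\psi'$ and $b=-\psi w$. Then
$bw'-b'w=\psi'w^2=w$. Explicitly:
\[
w(z)=\frac{(1-z^2)^2}{1+z^4}\,e^{-1/(1-z^2)}\qquad\text{and}\qquad
b(z)=-\frac{z\,(1-z^2)^2}{1+z^4}.
\]
So $w$ extends smoothly to $\R$ by $0$, and $b$ extends by the same rational
formula. The identity is trivial outside $(-1,1)$.
\end{proof}

We normalize $w$ to have integral $1$, which does not affect the identity. The
next lemma is the only place where $d\ge1$ is used.

\begin{lemma}\label{span}
Every $C^k$ vector field supported in $\T\times\Omega$ is a $C^k$-limit of finite
sums of contractible fields.
\end{lemma}

\begin{proof}
By a partition of unity on $M$ and by smoothing, it suffices to treat a smooth
field with compact support in $\T\times U$, where $U\subset\Omega$ is a chart
domain identified with $\R^d$. Decompose this field in the frame:
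\[
\partial_{y_1},\ \dots,\ \partial_{y_d},\ \partial_x+\partial_{y_1}.
\]
The last vector is the coordinate field of $y_1$ in the coordinates
$(x-y_1,\,y)$. This change of coordinates commutes with the rotations, so it
preserves the property of being independent of $x$. We may also permute the
$y_j$. Hence it suffices to treat a field $f\,\partial_{y_1}$ with
$f\in C_c^\infty(\T\times\R^d)$.

Write $y=(y_1,y')$. As $\kappa\to0$, the convolution
\[
\int_\R \frac1\kappa\, f(x,c,y')\;w\Bigl(\frac{y_1-c}{\kappa}\Bigr)\,dc
\]
tends to $f$ in the $C^k$-topology. For fixed $\kappa$, this integral is the
$C^k$-limit of its Riemann sums. All supports stay in a fixed compact subset of
$\T\times\R^d$. So $f\,\partial_{y_1}$ is a $C^k$-limit of finite sums of fields:
\[
W=a(x,y')\;w\Bigl(\frac{y_1-c}{\kappa}\Bigr)\,\partial_{y_1},
\qquad a\in C_c^\infty(\T\times\R^{d-1}).
\]
Let $\gamma\in C_c^\infty(\R^d)$ be equal to $1$ near the projection of $\supp W$
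to $\R^d$, and put:
\[
Z=\gamma(y)\;\kappa\;b\Bigl(\frac{y_1-c}{\kappa}\Bigr)\,\partial_{y_1}.
\]
Near $\supp W$, Fact~\ref{bump} gives $[Z,W]=a\,(bw'-b'w)\,\partial_{y_1}=W$.
Elsewhere both sides vanish. As $Z$ does not depend on $x$, the field $W$ is
contractible.
\end{proof}

\subsection{Proof of Proposition~\ref{dense}}

Subdividing an isotopy from $\id$ to $G$ writes $G$ as a product of maps to which
Lemma~\ref{near} applies. Composition is continuous in $\Diff^k(V)$, so we may
assume that $G$ is the time-one map of a $C^r$ field $(\eta_\theta)$ supported in
$\T\times\Omega$.

Take a fine smooth partition of unity on $[0,1]$, freeze $\eta_\theta$ on the
support of each of its functions, and apply Lemma~\ref{span} to the frozen
fields. This approximates $\eta_\theta$ in the $C^k$-norm, uniformly in $\theta$,
by a finite sum $\sum_i\lambda_i(\theta)W_i$ with $\lambda_i$ smooth and $W_i$
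contractible. The time-one map of this sum is $C^k$-close to $G$. By the
Lie--Trotter formula (Lemma~\ref{trotter}), it is in turn a $C^k$-limit of
products of time-one maps of constant multiples of the $W_i$. These multiples are
contractible.\qed

\paragraph{Parametric counterpart.}
In Lemma~\ref{span}, use product charts of $M\times\cP$. A fibered field involves
only the vectors $\partial_{y_j}$ and $\partial_x+\partial_{y_1}$, where $y$
denotes the coordinates of $M$. The coordinates of $\cP$ are simply additional
variables of $f$, $a$ and $\gamma$, so $W$ and $Z$ are fibered. For a fibered
isotopy, the fields $\eta_\theta$ above are fibered. Hence
Proposition~\ref{dense} holds with fibered $W_i$ and $Z_i$.

\appendix
\section{Two classical facts on flows}\label{app}

\begin{proof}[Proof of Lemma~\ref{near}]
Let $\phi\colon[0,1]\to[0,1]$ be smooth, equal to $0$ on $[0,\frac15]$ and to $1$
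on $[\frac25,1]$. The closure of $\T\times\Omega$ is a compact subset of the
interior of $V$. So for $u$ close to $\id$ we can define, with the Riemannian
exponential map:
\[
u_\theta(z)=\exp_z\bigl(\phi(\theta)\,\exp_z^{-1}u(z)\bigr).
\]
Each $u_\theta$ is $C^1$-close to $\id$ and equal to $\id$ off $\supp u$, and
hence is a diffeomorphism. We have $u_0=\id$ and $u_1=u$. Put
$\eta_\theta=(\partial_\theta u_\theta)\circ u_\theta^{-1}$.

Both $u_\theta(z)$ and $\partial_\theta u_\theta(z)$ are fixed smooth functions
of $(\theta,z,u(z))$, equal to $z$ and $0$ when $u(z)=z$. So no derivative is
lost: $\eta$ is $C^r$, it is supported in $I\times\supp u$, and it tends to $0$
in the $C^k$-norm as $u\to\id$ in the $C^k$-topology. For a product metric on
$V\times\cP$ the fibers $V\times\{p\}$ are totally geodesic, so $\eta$ is fibered
when $u$ is.
\end{proof}

The second fact is a standard tool of geometric control theory; see
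\cite[Ch.~8]{AS}.

\begin{lemma}[Lie--Trotter formula]\label{trotter}
Let $W_1,\dots,W_q$ be smooth fields supported in the interior of $V$, and let
$\lambda_1,\dots,\lambda_q\in C^\infty([0,1])$. The time-one map $F$ of
$\zeta_\theta=\sum_i\lambda_i(\theta)W_i$ is the $C^\infty$-limit, as
$n\to\infty$, of:
\[
P_n=Q_{n-1}\circ\dots\circ Q_0,\qquad\text{where}\quad
Q_j=\Fl_{W_q}^{\lambda_q(j/n)/n}\circ\dots\circ\Fl_{W_1}^{\lambda_1(j/n)/n}.
\]
\end{lemma}

\begin{proof}
By Taylor's formula, $Q_j$ is uniformly $O(n^{-2})$-close to the flow of $\zeta$
from time $j/n$ to time $(j+1)/n$. The flow maps of $\zeta$ between any two times
have a common Lipschitz constant. Adding up the $n$ errors, we see that $P_n$ is
uniformly $O(1/n)$-close to $F$.

Also, $P_n$ is the time-one map of the field which takes the successive values
$q\lambda_i(j/n)W_i$ on time intervals of length $1/(nq)$. This field is bounded
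in every $C^k$-norm, independently of $n$. By the variational equations and
Gronwall's inequality, so is $P_n$. The Arzel\`a--Ascoli theorem then gives
convergence in every $C^k$-norm.
\end{proof}

\end{document}
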